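\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,algorithm,algpseudocode,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{inftheorem}{Informal Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Off}{\mathsf{Off}}
\newcommand{\Opt}{\mathsf{Opt}}
\newcommand{\Ladder}{\mathsf{Ladder}}
\newcommand{\Score}{\mathsf{Score}}
\newcommand{\ex}{\operatorname{exit}}
\newcommand{\one}{\mathbf{1}}

\title{An Efficient $O(\log^* m)$-Competitive Single-Sample\\ Prophet Inequality for Subadditive Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a polynomial-time single-sample prophet inequality with competitive ratio $O(\log^* m)$ for allocating $m$ items to buyers with monotone subadditive valuations, accessed through value and demand queries. The same ratio holds in the Game of Googol and in the secretary model. With $K\le m$ samples per buyer, the ratio becomes $O(1+\log^* m-\log^* K)$. It is therefore constant when $K$ is any fixed iterate of the logarithm of $m$. Earlier constant-factor algorithms use either polynomially many samples or a score generator that provably requires exponentially many queries. Our main tool is a \emph{reservation scheme}, which sets items aside for random groups of buyers before anyone arrives and never queries a valuation. It secures a constant fraction of the value of each request outside an exponentially sparse set of items.
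\end{abstract}

\section{Introduction}

A seller has $m$ items and meets $n$ buyers, one at a time. Each buyer has a valuation over bundles, drawn independently from her own distribution, and must be given a bundle of unsold items before the next buyer appears. The seller wants to maximize welfare, the total value of the bundles handed out. A \emph{prophet inequality} bounds the ratio between the expected welfare of the best allocation in hindsight and that of the online seller.

For subadditive valuations, Correa and Cristi~\cite{CC23} showed that this ratio can be constant. Their seller knows the distributions and has unlimited computing power, and each assumption has since been removed separately. MacRury et al.~\cite{MNP26} and Kroll et al.~\cite{KMRS26} achieve a constant ratio in polynomial time, using polynomially many samples. Chawla and Dang~\cite{CD26b} achieve a constant ratio from one sample per buyer, using exponential time.

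The running time of the last algorithm reflects a real obstacle. It calls a prior-free random score generator, and Chawla and Dang prove that every such generator with a constant guarantee needs $\exp(\Omega(m))$ value and demand queries. They obtain an efficient algorithm for a special family of set-cover valuations. Approximating general subadditive valuations by XOS valuations avoids the generator, but loses a factor of order $\log m$~\cite{CD26a}. Can a seller who is short of both samples and time still compete with the prophet? {\bf We show that she loses at most a factor of $O(\log^* m)$}, where $\log^*$ is the iterated logarithm.

\begin{inftheorem}\label{inf:one}
For monotone subadditive valuations, there is a polynomial-time online algorithm that uses value and demand queries and one sample per buyer, and satisfies
\[
\E[\Alg]\ge \Omega\!\left(\frac1{\log^* m}\right)\E[\Opt].
\]
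The arrival order may be chosen with knowledge of all valuations and all of the algorithm's coins.
\end{inftheorem}

The result carries over to the Game of Googol. It also carries over to the secretary model, in which the valuations are adversarial, the order is random, and there are no samples. Very few additional samples remove the remaining factor.

\begin{inftheorem}\label{inf:many}
With $1\le K\le m$ samples per buyer, the competitive ratio $O(1+\log^* m-\log^* K)$ is achievable in polynomial time.
\end{inftheorem}

For example, $\log\log\log m$ samples give an efficient constant-factor prophet inequality, however many buyers there are. We do not obtain a constant ratio in polynomial time from a \emph{single} sample, and whether one exists remains open. Our hidden constants are very large, and we have not tried to reduce them.

\subsection{Overview of the Approach}

As in~\cite{Fei09,FFGL13,CC23,MNP26}, we bound the value of a random bundle by showing that a few identically distributed copies of it cover a valuable set. The difficulty is to produce these copies from a few samples.

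\paragraph{A ladder of scales.}
Let $\Phi(\delta)$ be the welfare that buyers could obtain, ignoring conflicts, if each requested every item with at most $\delta$ times her fair share of probability. Demand queries find the best such requests. We give an online algorithm with welfare
\begin{equation}\label{eq:intro}
\Omega\Bigl(\Phi(\delta)-\Phi\bigl(e^{-\Omega(\delta^{-1/4})}\bigr)\Bigr).
\end{equation}
These differences telescope, and $O(\log^* m)$ steps take $\delta$ from a constant to a scale where $\Phi$ is negligible. Telescoping over sparsity is an idea of D\"utting, Kesselheim, and Lucier~\cite{DKL20}. Their steps go from $\delta$ to $\delta^2$, the probability that two requests collide. To take an exponential step, we must keep competing for an item even when many buyers request it.

\paragraph{Reserving items for groups of buyers.}
The efficient scores of~\cite{MNP26} resolve conflicts by simulating a buyer's rivals, the rivals of those rivals, and so on. Reusing one sample throughout this recursion destroys the symmetry between real and simulated rivals. We therefore separate two symmetries. Buyers are placed in nested random groups, and each item is reserved for one group in advance. The symmetry between sample and real buyers is used just once, to show that a buyer is often the only member of her group who requests an item. The recursion only chooses between groups. Its analysis keeps the sample fixed and permutes the algorithm's own coins, so the sample can be reused freely.

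\paragraph{From samples to sparse requests.}
We generate tentative bundles with the two-entry banks of~\cite{CD26b}. A third sample estimates the demand for each item, and each buyer thins her tentative bundle accordingly. A fourth sample drives the reservations. The scheme gives up only on items that occur far more often than the estimate predicts, and a Chernoff bound makes these exponentially sparse. This proves~\eqref{eq:intro}.

\subsection{Related Work}

\paragraph{Combinatorial prophet inequalities.}
Item prices are $2$-competitive for XOS buyers with known distributions~\cite{FGL15}. For subadditive buyers they achieve $O(\log\log m)$~\cite{DKL20}. Cai et al.~\cite{Cai26} improve this to $O(\log\log\log m)$ and rule out a constant for static anonymous prices. General allocation rules achieve ratio $6$~\cite{CC23}, and efficient ones achieve $6+\epsilon$~\cite{MNP26} and $4+\epsilon$~\cite{KMRS26}. Ratio $2$ is impossible~\cite{CZ26a,KMRS26}.

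\paragraph{Sample-based and secretary guarantees.}
Azar, Kleinberg, and Weinberg~\cite{AKW14} derived single-sample prophet inequalities from order-oblivious secretary algorithms. One sample gives the optimal ratio $2$ for a single item~\cite{RWW20}. For XOS buyers it gives a constant~\cite{DKLRS24,CD26a}, and in fact ratio $2$~\cite{CZ26b}. The work closest to ours is~\cite{CD26b}, discussed above. In the secretary model, Kesselheim et al.~\cite{KRTV13} obtain ratio $e$ for submodular buyers. Learning prices from randomly ordered buyers gives efficient truthful mechanisms with ratio $O((\log\log m)^3)$ for subadditive valuations~\cite{AKS21} and $O(\log\log m)$ for XOS valuations~\cite{RS26}. We do not consider incentives.

\section{Preliminaries}

\paragraph{Online combinatorial allocation.}
The buyers are $[n]$ and the items are $[m]$, with $m\ge2$. Every valuation $v:2^{[m]}\to\mathbb R_{\ge0}$ is monotone, has $v(\varnothing)=0$, and satisfies $v(S\cup S')\le v(S)+v(S')$. Buyer $i$ reveals her identity and her real valuation $r_i$ on arrival, and irrevocably receives a set $A_i$ of available items. We use an algorithm's name for its welfare $\sum_i r_i(A_i)$, and write $\Opt(\bm r)$ for the largest welfare of any allocation. We assume $\E[\Opt(\bm r)]<\infty$. The algorithm is $\rho$-competitive if its expected welfare is at least $\E[\Opt(\bm r)]/\rho$. The coins used for a buyer are attached to her in advance, and the arrival order may depend on all valuations and coins.

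\paragraph{Sample-based settings.}
In the \emph{$K$-sample setting}, the profile $\bm r$ and $K$ sample profiles are independent draws from an unknown product distribution. The samples are available from the start. In the \emph{$K$-sample Game of Googol}, each buyer has $K+1$ adversarial indexed valuations. An independent uniform permutation for each buyer places them in $K$ sample slots and one real slot. Conditioning on each buyer's unordered draws turns the first setting into the second, so guarantees for the second hold in both. In the \emph{secretary model}, $\bm r$ is adversarial, $n$ is known, the order is uniformly random, and there are no samples.

\paragraph{Value and demand queries.}
A value query reports $v(S)$. A demand query at prices $\bm p$ reports a maximizer of $v(S)-\sum_{j\in S}p_j$, with a fixed rule for ties. An algorithm is \emph{efficient} if it uses these queries and runs in time polynomial in $n$, $m$, and the bit length of the values. Random draws have unit cost.

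Feige~\cite{Fei09} gives an efficient randomized offline $(2+\epsilon)$-approximation for subadditive welfare. We call it $\Off$ and use only that its expected welfare is at least $\Opt/3$. We write $\Off_i(\bm z)$ for buyer $i$'s bundle on profile $\bm z$, and may assume that zero valuations receive nothing. All calls share one random seed. The analysis fixes this seed and averages over it at the end.

\paragraph{Concave closure.}
For $\bm x\in\mathbb R_{\ge0}^m$, let
\[
v^+(\bm x)=\max\bigl\{\E[v(B)] : B\text{ is a random bundle with }\Pr[j\in B]\le x_j\text{ for all }j\bigr\}.
\]
This function is monotone in $\bm x$. A demand query separates the dual of this linear program, so an optimal distribution of polynomial support can be found efficiently~\cite{BN09}.

\paragraph{Notation and standard bounds.}
We write $\log^* x$ for the number of applications of $\log_2$ needed to bring $x$ down to at most $1$. A sum $Z$ of independent Bernoulli variables with mean $\mu$ satisfies the Chernoff bounds
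\begin{equation}\label{eq:chernoff}
\Pr[Z\ge\lambda]\le2^{-\lambda}\quad\text{for }\lambda\ge6\mu,
\qquad\qquad \Pr[Z\le\mu/2]\le e^{-\mu/8}.
\end{equation}

\section{A Prior-Free Reservation Scheme}\label{sec:reserve}

We begin with the rule that resolves conflicts. Fix an integer $L\ge1$ and put $T=(2L)^4$. A \emph{list} is a tuple of $T$ bundles, called its entries, and a \emph{pool} is a family of lists. Each buyer $k$ has a sample list $P_k$ and a real list $P'_k$. Only the sample pool $\mathcal P=(P_k)_{k\in[n]}$ is known in advance. On arrival, buyer $k$ requests an independent, uniformly random entry $B_k$ of $P'_k$.

An item is \emph{heavy} for buyer $i$ if it lies in more than $L$ entries in total among the $2n-1$ lists other than $P'_i$. Let $H_i$ be the set of these items.

\begin{lemma}\label{lem:reserve}
There is an online scheme that runs in time polynomial in $n$, $m$, and $L$, makes no valuation queries, and allocates disjoint bundles $A_k\subseteq B_k$ with the following guarantee. Fix a buyer $i$. Let the lists and a valuation $v$ be jointly random and independent of the scheme's coins. Suppose that their joint distribution is unchanged when $P_k$ and $P'_k$ are exchanged for all $k\ne i$ simultaneously. Then, however the arrival order is chosen,
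\[
\E[v(A_i)]\ge\frac1{200}\,\E[v(B_i\setminus H_i)].
\]
\end{lemma}

\paragraph{Groups.}
Let $b_\ell=T^{2^\ell}$, and let $h\ge0$ be the least integer with $b_h\ge(1000m)^2$. For $0\le\ell\le h$, a \emph{group} of level $\ell$ is a string in $[b_1]\times\dots\times[b_\ell]$. There are at most $b_\ell^2$ of them, and the only group of level $0$ is the empty string. Each real buyer independently draws a uniform string of level $h$ as her \emph{address}. She belongs to the groups that are prefixes of her address.

\paragraph{Probes and blocking sets.}
A level-$0$ \emph{probe} of a pool picks one uniform entry independently from each list and returns their union. For $\ell\ge1$, a level-$\ell$ probe picks each list independently with probability $1/b_\ell$ and returns the union of \emph{all} entries of the picked lists.

A level-$0$ \emph{blocking set} is a level-$0$ probe $C_0$ of $\mathcal P$. For $\ell\ge1$, a level-$\ell$ blocking set is
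\begin{equation}\label{eq:block}
C_\ell\ \cup\bigcup_{g\text{ of level }\ell}Q_g .
\end{equation}
Here $C_\ell$ is a level-$\ell$ probe of $\mathcal P$, and each $Q_g$ is the intersection of eight level-$(\ell-1)$ blocking sets. Given $\mathcal P$, all these ingredients are drawn independently.

\paragraph{Reservations.}
Before any arrival, draw $C_0$ and, independently for each $1\le\ell\le h$, the ingredients of~\eqref{eq:block}. Group $g$ \emph{claims} the items of $Q_g$, and the group of level $0$ claims every item. For each item $j$, find the first level $\ell$ at which $j\notin C_\ell$ and exactly one group claims $j$. Reserve $j$ for that group, or discard $j$ if there is no such level. When buyer $k$ arrives, she receives every available item of $B_k$ that is reserved for one of her groups.

\begin{proof}[Proof of Lemma~\ref{lem:reserve}]
A level-$\ell$ blocking set takes at most $b_\ell^6$ probes to draw, by induction and the inequality $1+8b_\ell^2b_{\ell-1}^6\le b_\ell^6$. Since $b_h\le\max\{T,(1000m)^4\}$, the running time is polynomial.

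Until the last step, we condition on $v$, the lists, $B_i$, and the address of buyer $i$. Let $g^0,\dots,g^h$ be her groups. Let $\mathcal P_{-i}$ and $\mathcal P'_{-i}$ be the sample and real pools without her lists.

\smallskip\noindent\emph{Blocking sets are sparse.}
Fix $j\notin H_i$, and let $\rho_\ell$ be the probability that a level-$\ell$ blocking set contains $j$. We claim that $\rho_\ell\le2L/b_\ell\le b_\ell^{-3/4}$, where the second inequality holds because $2L=T^{1/4}$. At most $L$ entries of $\mathcal P$ contain $j$, so a level-$\ell$ probe contains $j$ with probability at most $L/b_\ell$. This settles $\ell=0$. For $\ell\ge1$, induction gives
\[
\rho_\ell\le\frac L{b_\ell}+b_\ell^2\rho_{\ell-1}^8
\le\frac L{b_\ell}+b_\ell^2b_{\ell-1}^{-6}=\frac{L+1}{b_\ell}.
\]
In particular, a level-$h$ blocking set contains an item outside $H_i$ with probability at most $mb_h^{-3/4}\le1/1000$.

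\smallskip\noindent\emph{Nine exchangeable sequences.}
For a sequence of sets $\bm S=(S_0,\dots,S_h)$, let $\ex_j(\bm S)$ be the least $\ell$ with $j\notin S_\ell$, or $h+1$ if there is none. A \emph{probe sequence} of a pool consists of independent probes of levels $0,\dots,h$.

We define sequences $\bm F^0,\dots,\bm F^8$ of blocking sets.
\begin{itemize}
\item Let $F^0_0=C_0$. For $\ell\ge1$, let $F^0_\ell$ be the set~\eqref{eq:block} drawn by the scheme, with $Q_{g^\ell}$ replaced by a fresh independent copy.
\item For $1\le\ell\le h$, let $F^1_{\ell-1},\dots,F^8_{\ell-1}$ be the eight sets that the scheme intersected to form $Q_{g^\ell}$. Let $F^1_h,\dots,F^8_h$ be fresh level-$h$ blocking sets.
\end{itemize}
No two of these $9(h+1)$ sets share any coins. Let $C^a_\ell$ be the level-$\ell$ probe used in $F^a_\ell$, with the contribution of the list $P_i$ left out. Then the nine pairs $(\bm F^a,\bm C^a)$ are independent and identically distributed, and each $\bm C^a$ is a probe sequence of $\mathcal P_{-i}$.

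The real rivals of buyer $i$ define one more sequence. Let $C'_0=\bigcup_{k\ne i}B_k$. For $\ell\ge1$, let $C'_\ell$ be the union of all entries of $P'_k$, over the buyers $k\ne i$ whose address has the same $\ell$-th symbol as hers. Then $\bm C'$ is a probe sequence of $\mathcal P'_{-i}$, independent of the nine pairs. Put
\begin{align*}
G&=\{j\in B_i\setminus H_i:\ \ex_j(\bm C')\le\ex_j(\bm C^a)\text{ for all }0\le a\le8\},\\
W&=\{j\in G:\ \ex_j(\bm F^0)\le\ex_j(\bm F^a)\text{ for all }0\le a\le8\}.
\end{align*}

\smallskip\noindent\emph{Buyer $i$ receives $W\setminus F^0_h$.}
Let $j\in W\setminus F^0_h$. Let $\ell$ be the first level at which $j\notin C_\ell$ and no group of that level other than $g^\ell$ claims $j$. Both conditions hold at level $\ex_j(\bm F^0)\le h$. Hence $\ell$ exists, and $\ell\le\ex_j(\bm F^a)$ for every $a$.

It follows that $j\in F^a_{\ell'-1}$ for all $a$ and all $1\le\ell'\le\ell$. So each of $g^0,\dots,g^\ell$ claims $j$. At every level below $\ell$, either the probe contains $j$ or a second group also claims it. At level $\ell$ neither happens. Thus $j$ is reserved for $g^\ell$.

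If another member of $g^\ell$ requested $j$, then $j$ would lie in all of $C'_0,\dots,C'_\ell$, giving $\ex_j(\bm C')>\ell$. But $j\in G$ and $j\notin C_\ell\supseteq C^0_\ell$, so $\ex_j(\bm C')\le\ex_j(\bm C^0)\le\ell$. Therefore buyer $i$ receives $j$ in every arrival order.

\smallskip\noindent\emph{The value of $W$.}
The set $G$ is symmetric in the nine pairs. Letting each pair in turn play the role of pair $0$ gives nine sets that are distributed as $W$ and cover $G$. By subadditivity, $\E[v(W)]\ge\E[v(G)]/9$.

Now remove the conditioning. Draw nine probe sequences of $\mathcal P_{-i}$ and nine of $\mathcal P'_{-i}$, all independent given the lists. For each sequence $\beta$ among these eighteen, let $G_\beta$ consist of the items of $B_i\setminus H_i$ at which $\beta$ exits no later than all nine sequences of the other pool. Every item has a sequence that exits earliest, so these sets cover $B_i\setminus H_i$.

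If $\beta$ probes $\mathcal P'_{-i}$, then $(v,G_\beta)$ is distributed as $(v,G)$ by definition. The same holds if $\beta$ probes $\mathcal P_{-i}$, since exchanging the two pools preserves the joint distribution and leaves $v$, $B_i$, and $H_i$ unchanged. Hence $\E[v(G)]\ge\E[v(B_i\setminus H_i)]/18$.

Finally, given $v$, the lists, and $B_i$, the set $F^0_h$ meets $B_i\setminus H_i$ with probability at most $1/1000$. Otherwise $W\subseteq A_i$. Therefore
\[
\E[v(A_i)]\ge\left(\frac1{162}-\frac1{1000}\right)\E[v(B_i\setminus H_i)]
\ge\frac1{200}\,\E[v(B_i\setminus H_i)].\qedhere
\]
\end{proof}

\section{An Efficient Constant-Sample Prophet Inequality}\label{sec:four}

We now supply the scheme with lists, working in the four-sample Game of Googol. The samples are two \emph{coordination samples} $\bm c^0,\bm c^1$, a \emph{counting sample} $\bm t$, and a \emph{competition sample} $\bm s$.

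Following~\cite{CD26b}, the \emph{tentative bundle} of a valuation $v$ of buyer $k$ is $\Off_k(\bm z)$ for a random \emph{synthetic profile} $\bm z$. This profile has $z_k=v$, and every other coordinate $z_{k'}$ is chosen independently and uniformly from $c^0_{k'}$ and $c^1_{k'}$. Each tentative bundle uses fresh choices. Algorithm~\ref{alg:main} handles one scale $L$.

\begin{algorithm}[ht]
\caption{$\Alg_L$: Four-Sample Allocation at Scale $L$, with $T=(2L)^4$}\label{alg:main}
\begin{algorithmic}[1]
\State For every buyer $k$, compute tentative bundles $X^t_k$ of $t_k$ and $X^s_k$ of $s_k$.
\State Set $d_j\gets|\{k:j\in X^t_k\}|$ for every item $j$.
\State For a bundle $X$, define the vector $\bm w(X)$ by $w_j(X)=\one[j\in X]/(T(1+d_j))$.
\State For every $k$, let $P_k$ be $T$ independent draws from an optimal distribution for $s_k^+(\bm w(X^s_k))$.
\State Compute the reservations of Section~\ref{sec:reserve} from the pool $(P_k)_k$.
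\For{each arriving buyer $i$}
\State Compute a tentative bundle $X_i$ of $r_i$.
\State Let $P'_i$ be $T$ independent draws from an optimal distribution for $r_i^+(\bm w(X_i))$.
\State Request a uniform entry $B_i$ of $P'_i$, and allocate $A_i$ according to the reservations.
\EndFor
\end{algorithmic}
\end{algorithm}

The same deterministic solver is used for sample and real valuations. The algorithm is efficient whenever $L$ is polynomial in $m$.

\begin{theorem}\label{thm:four}
For a suitable random choice of $L$, Algorithm~\ref{alg:main} is efficient and $O(\log^* m)$-competitive in the four-sample Game of Googol.
\end{theorem}

Section~\ref{sec:single} deduces our first main result from this theorem.

\begin{corollary}[Informal Theorem~\ref{inf:one} restated]\label{cor:single}
For monotone subadditive valuations, there are efficient $O(\log^* m)$-competitive algorithms in the single-sample setting, the single-sample Game of Googol, and the secretary model.
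\end{corollary}

\subsection{Welfare and Competition of Tentative Bundles}

Let $\bm z^i$ be the synthetic profile behind $X_i$. It is distributed as $\bm r$, so the tentative welfare is
\[
V=\sum_i\E[r_i(X_i)]=\sum_i\E[r_i(\Off_i(\bm r))].
\]
On average over the seed, $V$ is at least $\E[\Opt(\bm r)]/3$. Let $N_j$ count the tentative bundles containing item $j$ among the $3n$ bundles $X^t_k,X^s_k,X_k$. The next lemma is a conditional form of the competition bound of~\cite{CD26b}, and we use their argument.

\begin{lemma}\label{lem:competition}
For every buyer $i$ and item $j$, we have $\E[N_j\mid\bm z^i]\le9$.
\end{lemma}

\begin{proof}
Regard profiles as vectors of indices. Draw $\bm y$ and $\bm y'$ by choosing every coordinate independently and uniformly from that buyer's two coordination samples. The events $E_k=\{y_k\ne y'_k\}$ have probability $1/2$ and are independent, even given $\bm y$.

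Let $k\ne i$, and let $\bm z'$ be one of the three synthetic profiles of buyer $k$. The coordinates of the pair $(\bm z^i,\bm z')$ are independent. At $i$ and at $k$, the pair is a uniform ordered pair of distinct indices. Elsewhere it is distributed as $(\bm y,\bm y')$. So $(\bm z^i,\bm z')$ has the law of $(\bm y,\bm y')$ given $E_i\cap E_k$, and
\begin{align*}
\Pr[j\in\Off_k(\bm z')\mid\bm z^i=\bm z]
&=\Pr[j\in\Off_k(\bm y')\mid\bm y=\bm z,E_i,E_k]\\
&\le2\Pr[j\in\Off_k(\bm y')\mid\bm y=\bm z,E_i].
\end{align*}
The bundles $\Off_k(\bm y')$ are disjoint, so the right side sums to at most $2$ over $k$. The three slots of the other buyers thus contribute at most $6$, and buyer $i$ contributes at most $3$.
\end{proof}

Define the \emph{fair share} $\bm x^i$ of buyer $i$ by $x^i_j=1/N_j$ for $j\in X_i$ and $x^i_j=0$ otherwise. Let
\[
\Phi(\delta)=\sum_i\E\bigl[r_i^+(\delta\bm x^i)\bigr].
\]
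This nondecreasing function bounds the value of any sparse part of the tentative bundles.

\begin{lemma}\label{lem:sparse}
For each $i$, let $Y_i\subseteq X_i$ be drawn from a distribution determined by $\bm z^i$, with $\Pr[j\in Y_i\mid\bm z^i]\le\eta$ for all $j$. Then $\sum_i\E[r_i(Y_i)]\le2\Phi(9\eta)$. Moreover, for $0<\delta\le1$,
\begin{equation}\label{eq:phi}
\delta V/18\le\Phi(\delta)\le\delta mV.
\end{equation}
\end{lemma}

\begin{proof}
Condition on $\bm z^i$, which fixes $r_i$ and $X_i$. Let $\bm N'$ be a copy of $\bm N$, and take $Y_i,\bm N,\bm N'$ to be independent. The set $S=\{j\in Y_i:N_j\le N'_j\}$ and its counterpart with the inequality reversed have the same distribution and cover $Y_i$. Hence $\E[r_i(Y_i)]\le2\E[r_i(S)]$.

Given $\bm N$ as well, Lemma~\ref{lem:competition} and Markov's inequality show that $j\in X_i$ lies in $S$ with probability at most $9\eta/N_j$. The conditional expectation of $r_i(S)$ is therefore at most $r_i^+(9\eta\bm x^i)$. This proves the first claim.

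For the lower bound in~\eqref{eq:phi}, let $Y_i$ equal $X_i$ with probability $\delta/9$ and be empty otherwise. For the upper bound, a random bundle with marginals at most $\delta\bm x^i$ lies in $X_i$ and is nonempty with probability at most $\delta m$.
\end{proof}

\subsection{Welfare at a Single Scale}

\begin{lemma}\label{lem:scale}
There is an absolute constant $L_0$ such that, for every integer $L\ge L_0$,
\[
\E[\Alg_L]\ge\frac1{200}\Bigl(\Phi\bigl((2L)^{-4}\bigr)-\Phi\bigl(e^{-L/200}\bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
Fix a buyer $i$. Attach each synthetic profile to the indexed valuation for which it is drawn. Condition on the coordination samples, on these $3n$ synthetic profiles, and on the index of $r_i$. This fixes $r_i$, $X_i$, and $\bm N$. Each buyer's remaining valuations are still placed uniformly in her remaining slots, independently across buyers.

Exchanging the competition and real slots of all buyers $k\ne i$ preserves this distribution and does not change $\bm d$. Sample and real lists are generated by the same rule, so Lemma~\ref{lem:reserve} applies with $v=r_i$. Together with subadditivity, it gives
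\begin{equation}\label{eq:split}
200\,\E[r_i(A_i)]\ge\E[r_i(B_i)]-\E[r_i(B_i\cap H_i)].
\end{equation}
For $j\in X_i$ we have $1+d_j\le N_j$. Thus $\bm w(X_i)\ge\bm x^i/T$, and $\E[r_i(B_i)]\ge r_i^+(\bm x^i/T)$.

We next bound $\Pr[j\in B_i\cap H_i]$ for $j\in X_i$. Call a placement into slots \emph{good} if $N_j\le L(1+d_j)/6$. Given a good placement, the number of entries containing $j$ outside $P'_i$ is a sum of independent Bernoulli variables with mean at most $N_j/(1+d_j)\le L/6$. By~\eqref{eq:chernoff}, $j\in H_i$ with probability at most $2^{-L}$. Independently, $j\in B_i$ with probability at most
\[
\frac1{T(1+d_j)}\le\frac L{6TN_j}\le\frac1{N_j}.
\]

Take $L\ge48$. A placement that is not good has $N_j>L/6\ge8$ and $d_j<N_j/8\le(N_j-1)/6$. Now $d_j$ is a sum of independent Bernoulli variables, one for each buyer. Its mean is at least $(N_j-1)/3$, because each unplaced valuation falls in the counting slot with probability at least $1/3$. By~\eqref{eq:chernoff}, such placements have probability at most $e^{-(N_j-1)/24}$. Combining the two cases,
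\[
\Pr[j\in B_i\cap H_i]\le\frac1{N_j}\Bigl(2^{-L}+\sup_{N>L/6}Ne^{-(N-1)/24}\Bigr)\le\frac{e^{-L/200}}{N_j}
\]
for large $L$, since the supremum is $O(Le^{-L/144})$.

By the definition of the concave closure, $\E[r_i(B_i\cap H_i)]\le r_i^+(e^{-L/200}\bm x^i)$. Substitute both bounds into~\eqref{eq:split}, remove the conditioning, and sum over $i$.
\end{proof}

\subsection{Welfare of the Algorithm}

Starting from an integer $L_1\ge L_0$, define
\[
L_{\sigma+1}=\bigl\lfloor e^{L_\sigma/800}/2\bigr\rfloor,\qquad\delta_\sigma=(2L_\sigma)^{-4}.
\]
We take $L_0$ to be an integer large enough that $L_0\ge36$, $L_{\sigma+1}\ge L_\sigma^2$, and $L_{\sigma+2}\ge2^{L_\sigma}$ always hold. Let $R\ge1$ be the least integer with $\delta_{R+1}\le\delta_1/(36m)$. The algorithm $\Ladder(L_1)$ picks $\sigma\in[R]$ uniformly and runs $\Alg_{L_\sigma}$.

\begin{lemma}\label{lem:ladder}
We have $R=O(1+\max\{0,\log^* m-\log^* L_1\})$ and
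\[
\E[\Ladder(L_1)]\ge\frac{\Phi(\delta_1)}{400R}.
\]
The algorithm is efficient when $L_1$ is polynomial in $m$.
\end{lemma}

\begin{proof}
Every two steps increase $\log^* L_\sigma$ by at least one. Once $L_\sigma\ge m$, we have $L_{\sigma+1}/L_1\ge L_\sigma\ge\max\{m,36\}$, so $R\le\sigma$. This bounds $R$. By the minimality of $R$, every scale used satisfies $L_\sigma\le(36m)^{1/4}L_1$, which gives efficiency.

Since $\delta_{\sigma+1}\ge e^{-L_\sigma/200}$, Lemma~\ref{lem:scale} gives
\[
\E[\Ladder(L_1)]\ge\frac1{200R}\sum_{\sigma=1}^R\bigl(\Phi(\delta_\sigma)-\Phi(\delta_{\sigma+1})\bigr)
=\frac{\Phi(\delta_1)-\Phi(\delta_{R+1})}{200R}.
\]
By~\eqref{eq:phi}, $\Phi(\delta_{R+1})\le\delta_1V/36\le\Phi(\delta_1)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Run $\Ladder(L_0)$. Then $\delta_1$ is an absolute constant and $R=O(\log^* m)$. By Lemma~\ref{lem:ladder} and~\eqref{eq:phi}, the expected welfare is at least $\delta_1V/(7200R)$. Averaging over the seed of $\Off$ completes the proof.
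\end{proof}

\subsection{Extension to the Single-Sample and Secretary Settings}\label{sec:single}

We use the sample-splitting idea of~\cite{AKW14,DKLRS24}.

\begin{proof}[Proof of Corollary~\ref{cor:single}]
Fix a profile $\bm u$. Independently put each $u_i$ in a uniformly random one of the five slots, and fill the other four with the zero valuation. This is a four-sample Game of Googol. Its expected optimum is at least $\Opt(\bm u)/5$, because each buyer keeps her valuation in the real slot with probability $1/5$. Theorem~\ref{thm:four} therefore gives welfare $\Omega(\Opt(\bm u)/\log^* m)$. Zero valuations request nothing, so buyers whose real slot is zero can be skipped.

With one sample, draw the slot of each buyer in advance. If it is a sample slot, let $u_i$ be her sample and skip her when she arrives. Otherwise let $u_i$ be her real valuation. In both single-sample models, $\bm u$ is distributed as the real profile and is independent of the slots. Conditioning on $\bm u$ gives the experiment above.

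In the secretary model, let $\bm u$ be the given profile. Skip the first $\mathrm{Bin}(n,4/5)$ arrivals, and put each of their valuations in an independent uniform sample slot. All later buyers use the real slot. The slots are again independent and uniform.
\end{proof}

\section{A Constant Ratio from Very Few Samples}

Additional samples let us cover all of the first scales at once, so that the ladder can start higher. This section works in the $K$-sample setting.

\begin{theorem}[Informal Theorem~\ref{inf:many} restated]\label{thm:many}
For $1\le K\le m$, there is an efficient $O(1+\log^* m-\log^* K)$-competitive algorithm using $K$ samples per buyer.
\end{theorem}

\subsection{Scores of Bounded Depth}

We adapt the recursive scores of MacRury et al.~\cite{MNP26}. To save samples, we truncate the recursion and let buyers share their simulations. Fix an integer $q\ge1$, and use $D=2^q$ \emph{classes}.

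A \emph{price vector} of depth $0$ is the zero vector. For $\ell\ge1$, a \emph{run} of depth $\ell$ on a profile proceeds as follows.
\begin{enumerate}
\item Each class $\gamma$ receives two fresh coordination samples and an independent price vector $\bm p^\gamma$ of depth $\ell-1$.
\item Each buyer independently joins a uniform class, and is independently \emph{active} with probability $1/2$.
\item An active buyer in class $\gamma$ requests her tentative bundle, computed from the coordination samples of $\gamma$. Her score is $1+p^\gamma_j$ on each requested item $j$. All other scores are zero.
\end{enumerate}
A price vector of depth $\ell$ is the itemwise maximum score in a run of depth $\ell$ on a fresh sample. By induction, it uses at most $(4D)^\ell$ samples and has the following properties.
\begin{itemize}
\item[(a)] Each coordinate is at least $\ell$ with probability at most $2^{-\ell}$. Indeed, every synthetic profile is distributed as $\bm r$, so an item receives at most $1/2$ of a request in expectation. The vectors $\bm p^\gamma$ are independent of the requests and class memberships.
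\item[(b)] Capping every coordinate of a price vector of depth $\ell+1$ at $\ell$ gives the law of a price vector of depth $\ell$. This is clear for $\ell=0$, and the inductive step is the identity $\min\{\ell,1+p^\gamma_j\}=1+\min\{\ell-1,p^\gamma_j\}$.
\end{itemize}

The algorithm $\Score_q$ uses the threshold rule of~\cite{CC23}. It draws a price vector $\bm\tau$ of depth $q+1$, and independently performs a run of depth $q+1$ on the arriving buyers. Each buyer receives the available items $j$ on which her score exceeds $\tau_j$. It uses at most $2(4D)^{q+1}=2^{(q+1)(q+2)+1}$ samples, and is efficient when this number is at most $m$.

\begin{lemma}\label{lem:score}
$V\le12\,\E[\Score_q]+2\Phi(324\cdot2^{-q})$.
\end{lemma}

\begin{proof}
Fix a buyer $i$. Condition on her being active, on her class $\gamma$, and on her synthetic profile $\bm z^i$. This fixes $r_i$ and $X_i$.

Let $\bm p=\bm p^\gamma$, and let $\bm p'$ be $\bm\tau$ capped at $q$. To define $\bm p''$, repeat the real run after redrawing $r_i$, the coins of buyer $i$, and the coordination samples and price vector of class $\gamma$. Take the maximum scores of this run and cap them at $q$. Everything we conditioned on has been redrawn, so by~(b) the vectors $\bm p,\bm p',\bm p''$ are independent price vectors of depth $q$. The redrawing does not change the scores of other buyers outside class $\gamma$.

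Let $Z$ consist of the items with $p'_j=q$ and the items requested by another member of class $\gamma$ in the real run. Each other buyer is an active member of $\gamma$ with probability $1/(2D)$. By~(a) and Lemma~\ref{lem:competition},
\[
\Pr[j\in Z]\le2^{-q}+\frac9{2D}\le6\cdot2^{-q}.
\]
Let $S=\{j\in X_i\setminus Z:p''_j\le p'_j\le p_j\}$. For $j\in S$ we have $p''_j\le p'_j<q$, so neither cap takes effect. No other buyer's score exceeds $\tau_j$, while buyer $i$ has score $1+p_j>\tau_j$. Thus $S\subseteq A_i$ in every arrival order.

For each of the six reorderings $\pi$ of $(\bm p,\bm p',\bm p'')$, draw a set $Z_\pi$ from the conditional law of $Z$ given the triple, evaluated at the reordered triple. Define $S_\pi$ from the reordered triple and $Z_\pi$ in the same way as $S$. Each $S_\pi$ is distributed as $S$. These six sets and $Y_i=X_i\cap\bigcup_\pi Z_\pi$ cover $X_i$, so
\[
r_i(X_i)\le6\,\E[r_i(A_i)]+\E[r_i(Y_i)]
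\]
under our conditioning. Each item lies in $Y_i$ with conditional probability at most $36\cdot2^{-q}$.

Average over $\gamma$ and $\bm z^i$, and sum over buyers. A buyer is active with probability $1/2$, so the first terms total $12\,\E[\Score_q]$. Lemma~\ref{lem:sparse}, applied to the law of $Y_i$ given $\bm z^i$, bounds the total of the second terms by $2\Phi(324\cdot2^{-q})$.
\end{proof}

\subsection{Combining Scores and Reservations}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
If $K$ is below a sufficiently large absolute constant, use Corollary~\ref{cor:single}. Otherwise, let $q$ be the largest integer with $2^{(q+1)(q+2)+1}\le K$. Let $L_1$ be the largest integer with $\delta_1=(2L_1)^{-4}\ge324\cdot2^{-q}$. Then $L_0\le L_1\le K$ and $L_1=2^{\Theta(\sqrt{\log K})}$, so $\log^* L_1\ge\log^* K-O(1)$.

Toss a fair coin to choose between $\Score_q$ and $\Ladder(L_1)$. Both are efficient and use at most $K$ samples. Lemmas~\ref{lem:score} and~\ref{lem:ladder} give
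\[
V\le12\,\E[\Score_q]+2\Phi(\delta_1)\le12\,\E[\Score_q]+800R\,\E[\Ladder(L_1)],
\]
where $R=O(1+\log^* m-\log^* K)$. The expected welfare is therefore at least $V/(1600R)$. Averaging over the seed of $\Off$ proves the theorem.
\end{proof}

\end{document}
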